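\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\O{\mathcal O}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\eps{\varepsilon}
\newcommand\mult{\operatorname{mult}}
\newcommand\rounddown[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title{Seshadri constants and projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of
dimension $n$. Its positivity at a point $x\in X$ is measured by Demailly's
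\emph{Seshadri constant} \cite{Dem92}
$$
   \eps(L,x)=\inf_C\frac{L\cdot C}{\mult_xC}\,,
$$
with $C$ running through the irreducible curves that contain $x$. For the
anticanonical bundle this number is $n+1$ on $\P^n$, and it is $n$ on a smooth
quadric of dimension $n\ge2$. Bauer and Szemberg \cite{BS09} discovered that
among Fano manifolds only $\P^n$ can exceed the value $n$. Their argument
begins with a vanishing theorem, but it ends with an appeal to Mori's
characterization of projective space \cite{Mor79}. This suggests a question:
\begin{quote}\it
   Does vanishing already provide homogeneous coordinates on $X$\,?
\end{quote}
We show that it does, and obtain a short proof of their result in its strong
form \cite[Theorem~1.7]{BS09}, which contains \cite[Theorem~2]{BS09}.

\begin{introtheorem}\label{main}
   Let $X$ be a smooth Fano variety of dimension $n$. If
   $$
      \eps(-K_X,x)>n
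   $$
   for some point $x\in X$, then $X\cong\P^n$.
\end{introtheorem}

The idea is to reconstruct the projection from $x$. We apply the
Kawamata--Viehweg vanishing theorem twice on the blow-up of $X$ at $x$. The
first application leads to a retraction onto the exceptional divisor
$\P^{n-1}$, and so to $n$ of the coordinates. The second supplies the remaining
one. Everything else is basic intersection theory.

The closest earlier proof is that of Liu and Zhuang \cite{LZ18}, who also work
on the blow-up and who allow klt singularities. They obtain a contraction from
the basepoint-free theorem. Then they cut down to normal surfaces and pass to
minimal resolutions to show that it is not birational, prove that it is a
$\P^1$-bundle, and identify the bundle. None of these steps is needed here. We
use no rational curves, no cone, rationality or basepoint-free theorem, and no
previous characterization of $\P^n$, and we never examine the fibres of the
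retraction. The argument covers the klt case as well (Remark~\ref{klt}). The
ideas taken from earlier work are listed in Remark~\ref{credit}.

The other statement in the introduction of \cite{BS09} concerns the largest
integer $s(L,x)\ge-1$ such that $|L|$ generates jets of that order at $x$. It
plays no role in our proof of Theorem~\ref{main}. For completeness we derive
it in Section~\ref{jets}, by the usual argument.

\begin{introtheorem}\label{range}
   Let $X$ be a smooth projective variety of dimension $n$, let $x\in X$, and
   let $k\ge1$ be an integer.
   \begin{itemize}
   \item[\rm(a)] If $X$ is Fano and $\eps=\eps(-K_X,x)$, then
      $\rounddown{(k+1)\eps}-(n+1)\le s(-kK_X,x)\le\rounddown{k\eps}$.
   \item[\rm(b)] If $K_X$ is trivial, $L$ is ample and $\eps=\eps(L,x)$, then
      $\rounddown{k\eps}-(n+1)\le s(kL,x)\le\rounddown{k\eps}$.
   \end{itemize}
\end{introtheorem}

\section{Fano varieties}

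Throughout, $\sigma:Y\to X$ is the blow-up at $x$ and $E\cong\P^{n-1}$ is its
exceptional divisor. Thus $\O_E(E)=\O_E(-1)$ and $K_Y=\sigma^*K_X+(n-1)E$.
Subvarieties are closed and irreducible. We use the following standard facts.
\begin{itemize}
\item[(i)]
   If $D$ is a nef divisor on $Y$, then $D^{\dim V}\cdot V\ge0$ for every
   subvariety $V$, and $D$ is big if and only if $D^n>0$
   \cite[Theorems 1.4.9 and 2.2.16]{PAG}.
\item[(ii)]
   For $L$ ample and $t\ge0$, the class $\sigma^*L-tE$ is nef if and only if
   $t\le\eps(L,x)$ \cite[Proposition 5.1.5]{PAG}. Since
   $(\sigma^*L-tE)^n=L^n-t^n$, it is nef and big for $0\le t<\eps(L,x)$.
\item[(iii)]
   (Kawamata--Viehweg) If $D$ is a nef and big divisor on $Y$, then
   $H^1(Y,K_Y+D)=0$ \cite[Theorem 4.3.1]{PAG}.
\end{itemize}
Vanishing will be used in the following form. Put
$$
   H=\sigma^*(-K_X)\qquad\mbox{and}\qquad A=-(K_Y+E)=H-nE\,.
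$$

\begin{lemma}\label{lift}
   If $M$ is a divisor on $Y$ such that $M+A$ is nef and big, then the
   restriction map $H^0(Y,M)\to H^0(E,M|_E)$ is onto.
\end{lemma}

\begin{proof}
   The cokernel injects into $H^1(Y,M-E)=H^1(Y,K_Y+M+A)$, which is zero
   by~(iii).
\end{proof}

From now until the end of the proof of Theorem~\ref{main}, we assume that $X$
is Fano and that $\eps(-K_X,x)>n$. In particular, $A$ is nef and big.

\begin{proposition}\label{boundary}
   There are positive integers $k$ and $d$ such that $B=kH-dE$ is nef,
   $B^n=0$, and the restriction map $H^0(Y,B)\to H^0(E,\O_E(d))$ is onto.
\end{proposition}

\begin{proof}
   Consider the divisors
   $$
      B_j=jA-E=jH-(jn+1)E\qquad(j=0,1,2,\dots)\,.
   $$
   By (ii) they are nef and big for $j\gg0$, while $B_0=-E$ is not. Let $k$ be
   the largest index for which $B_k$ fails to be nef and big, and put $B=B_k$
   and $d=kn+1$. Then $B+A=B_{k+1}$ is nef and big, so the restriction map is
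   onto by Lemma~\ref{lift}. As $H^0(Y,-E)=0$, this forces $k\ge1$.

   It also shows that $|B|$ has no base point on $E$. Hence $B\cdot C\ge0$ for
   every irreducible curve $C$ that meets $E$. If $C$ misses $E$, then
   $B\cdot C=kH\cdot C>0$. So $B$ is nef. By the choice of $k$ it is then not
   big, that is, $B^n=0$.
\end{proof}

The divisor $B$ defines the projection from $x$:

\begin{proposition}\label{retraction}
   There is a morphism $p:Y\to E$ with $p|_E=\mathrm{id}_E$ and
   $\O_Y(B)\cong p^*\O_E(d)$.
\end{proposition}

\begin{proof}
   We first show that $|B|$ is free. Call a subvariety $V\subset Y$
   \emph{null} if $B^{\dim V}\cdot V=0$. So $Y$ is null, and a point is not.
   Every null subvariety meets $E$, since $B$ is ample on any subvariety
   disjoint from $E$.

   Suppose that $y$ is a base point of $|B|$, and let $V$ be a null subvariety
   through $y$ of least dimension $m$. As $V$ meets $E$, where $|B|$ has no
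   base points, some $G\in|B|$ does not contain $V$. Write
   $G\cdot V=\sum a_iV_i$, where the $V_i$ are the components of $G\cap V$ and
   $a_i>0$. Then
   $$
      0=B^m\cdot V=\sum a_i\,B^{m-1}\cdot V_i\,,
   $$
   so by (i) every $V_i$ is null. One of them contains $y$, contradicting the
   minimality of $m$.

   Thus $|B|$ defines a morphism $\varphi:Y\to\P^r$. Its restriction to $E$ is
   given by the complete series $|\O_E(d)|$ and is therefore a closed
   embedding. The image $\varphi(Y)$ is irreducible, and its dimension is less
   than $n$ because $B^n=0$. Hence $\varphi(Y)=\varphi(E)$, and we can take
   $p=(\varphi|_E)^{-1}\circ\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
   Consider the line bundle $N=p^*\O_E(1)\otimes\O_Y(E)$. It is trivial on
   $E$, and
   \begin{equation}\label{root}
      dN\sim B+dE=kH\,.
   \end{equation}
   So $N$ is nef and $N+A$ is nef and big. By Lemma~\ref{lift} there is a
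   section $u_0\in H^0(Y,N)$ without zeros on $E$. Let $e$ be a section of
   $\O_Y(E)$ with divisor $E$, let $z_1,\dots,z_n$ be homogeneous coordinates
   on $E$, and put
   $$
      u_i=e\cdot p^*z_i\in H^0(Y,N)\qquad(i=1,\dots,n)\,.
   $$
   The common zero set of $u_1,\dots,u_n$ is exactly $E$. Hence
   $(u_0:\dots:u_n)$ is a morphism $Y\to\P^n$. The functions $u_i/u_0$ are
   regular near $E$ and $\sigma_*\O_Y=\O_X$, so it descends to a morphism
   $f:X\to\P^n$.

   By \eqref{root} we have $f^*\O(d)\cong\O_X(-kK_X)$. This bundle is ample,
   so $f$ is finite. Moreover $0=B^n=(-kK_X)^n-d^n$, whence
   $$
      \deg f=\frac{(-kK_X)^n}{d^n}=1\,.
   $$
   A finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\begin{example}[Projective space]
   Let $X=\P^n$ and $h=\sigma^*\O(1)$. Then $B_j=j(n+1)h-(jn+1)E$ is nef and
   big exactly for $j\ge2$. So $k=1$ and $B=(n+1)(h-E)$, the map $p$ is the
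   linear projection from $x$, and $N=h$. Note that the proof above did not
   require knowing beforehand that $k=1$, or even that $\eps(-K_X,x)$ is
   rational.
\end{example}

\begin{remark}\label{credit}
   Lemma~\ref{lift} is Demailly's method for producing jets
   \cite[\S6]{Dem92}, and it underlies both \cite{BS09} and \cite{LZ18}.
   Proposition~\ref{boundary} rests on the same comparison of vanishing with
   nefness as \cite[Proposition~1.1 and Corollary~1.3]{BS09}, where the
   vanishing of the top self-intersection is already implicit. Choosing the
   extremal index $k$ takes the place of the rounding estimates and the case
   distinction made there.

   The idea of mapping $Y$ by a divisor on the boundary of the nef cone, so
   that $E$ is embedded and turns out to be the whole image, is due to Liu and
   Zhuang \cite[\S2]{LZ18}. That some multiple of $B$ is free would also follow
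   from the Zariski--Fujita theorem \cite[Remark~2.1.32]{PAG}. Concluding with
   a finite map of degree one goes back to Kobayashi and Ochiai \cite{KO73};
   for varieties containing a divisor $\P^{n-1}$ see also \cite[\S3.1]{Zhu22}.

   Our contribution is to get $B^n=0$ and the lifting of sections together,
   before any morphism has been constructed, and then to read off the
   coordinates from the retraction and the root $N$ in \eqref{root}.
\end{remark}

\begin{remark}
   Other routes to statements of this kind use considerably more. One can
   invoke the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMSB02}, as
   explained in \cite[\S4]{Mur18}, or the classification in \cite{BCW02} of
   manifolds whose blow-up at a point is Fano. Among the later extensions,
   \cite{Mur18} follows \cite{BS09} in positive characteristic, while
   \cite{Zhu18} and \cite{Zhu22} build on \cite{LZ18} to treat arbitrary
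   singularities. The recent version for pairs in \cite[Proposition~B.1]{LMZ26}
   again studies the fibres of a contraction.
\end{remark}

\begin{remark}\label{klt}
   The same proof gives \cite[Theorem~2]{LZ18}: Theorem~\ref{main} remains true
   if $X$ is a klt projective variety with $-K_X$ ample and $x$ is a smooth
   point. In this case $Y$ is klt, and $H$, $A$ and the $B_j$ are $\Q$-Cartier
   Weil divisors that are Cartier near $E$. On a klt projective variety one has
   $H^1(Y,\O_Y(D))=0$ for every $\Q$-Cartier Weil divisor $D$ with $D-K_Y$ nef
   and big \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87}. So Lemma~\ref{lift}
   and Proposition~\ref{boundary} hold as before. In
   Proposition~\ref{retraction} the $a_i$ are now positive rational numbers,
   and the argument shows that every point of $Y$ lies outside some member of
   $|B|$. Hence $B$ is Cartier and free, and the rest is unchanged.
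\end{remark}

\section{Varieties with ample or trivial anticanonical bundle}\label{jets}

We turn to Theorem~\ref{range}, where we claim no novelty. Let $L$ be a line
bundle on a smooth projective variety $X$. The sections of $\sigma^*L-jE$ are
the sections of $L$ that vanish to order at least $j$ at $x$, and the
restriction map
$$
   \rho_j:H^0(Y,\sigma^*L-jE)\longrightarrow H^0(E,\O_E(j))
$$
sends such a section to its Taylor term of degree $j$. Therefore $|L|$
generates $s$-jets at $x$ if and only if $\rho_0,\dots,\rho_s$ are all onto.

\begin{proposition}[cf.\ {\cite[\S6]{Dem92}}]\label{demailly}
   If $L$ and $L-K_X$ are ample, then
   $$
      \rounddown{\eps(L-K_X,x)}-(n+1)\le s(L,x)\le\rounddown{\eps(L,x)}\,.
   $$
\end{proposition}

\begin{proof}
   For $0\le j\le\rounddown{\eps(L-K_X,x)}-(n+1)$ the divisor
   $$
      (\sigma^*L-jE)+A=\sigma^*(L-K_X)-(n+j)E
   $$
   is nef and big by (ii), so $\rho_j$ is onto by Lemma~\ref{lift}. This gives
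   the lower bound.

   For the upper bound we may assume that $s=s(L,x)\ge0$. Since $\rho_s$ is
   onto, $|\sigma^*L-sE|$ has no base point on $E$. As in the proof of
   Proposition~\ref{boundary}, it follows that $\sigma^*L-sE$ is nef. Hence
   $s\le\eps(L,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
   Apply Proposition~\ref{demailly} to $-kK_X$ in case (a) and to $kL$ in
   case (b), and use that Seshadri constants are homogeneous.
\end{proof}

\end{document}
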